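\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
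\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Rg}{R^{\mathrm{gr}}}

\begin{document}

\title[NCCRs via volume preserving torus actions]{Non-commutative crepant resolutions \\ via volume preserving torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $3$-dimensional Gorenstein singularity with a non-commutative crepant resolution (= NCCR) has a crepant resolution, but the converse is false in general.
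We prove the converse whenever the singularity has a non-trivial $\Gm$-action preserving a volume form, and we give an explicit criterion for existence on the quotient surface.
This contains the existence theorems for toric singularities and for $cA_n$-singularities, and it settles the existence problem for all singularities with an action of a $2$-dimensional torus.
The condition on the volume form cannot be dropped.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Overview and Motivations}

This paper concerns the existence of the following algebras, which were introduced by Van den Bergh \cite{VdB2}.

\begin{definition}
Let $R$ be a Gorenstein normal domain. A \emph{non-commutative crepant resolution} (= \emph{NCCR}) of $R$ is an algebra $\End_R(M)$, with $M\neq0$ reflexive, which is a maximal Cohen-Macaulay (= MCM) $R$-module and has finite global dimension.
\end{definition}

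In dimension three, an NCCR produces a projective crepant resolution as a moduli space of its modules, and the two are derived equivalent \cite[Theorem~6.3.1]{VdB2}. The opposite direction is a basic problem of the subject.

\begin{question}\label{que}
When does a $3$-dimensional Gorenstein singularity with a crepant resolution have an NCCR?
\end{question}

An NCCR exists if the resolution has fibers of dimension at most one \cite{VdB1}. This covers the $cA_n$-singularities, which are studied in detail in \cite{BIKR,DH,IW3}. NCCRs also exist for quotient singularities and for cones over del Pezzo surfaces \cite{VdB2}. For toric singularities they are provided by consistent dimer models \cite{Bro,IU}, and special properties of these NCCRs single out the hexagonal and square dimer models \cite{IN,Nak}. On the other hand, Dao \cite{Dao} showed that
\begin{equation}\label{dao}
k[[x,y,z,w]]/(x^3+y^3+z^3+w^4)
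\end{equation}
has no NCCR, although it has a crepant resolution and a $\Gm$-action.

The construction by dimer models uses the whole $3$-dimensional torus. We show that one copy of $\Gm$ is enough, provided that it preserves a volume form. The quotient is then a Kleinian singularity, and the role of a dimer model is taken over by a periodic sequence of alcoves for the corresponding affine Weyl group, of any ADE type.

\subsection{Volume preserving actions}

By a \emph{singularity} we mean a $3$-dimensional complete local Gorenstein normal $k$-domain $(R,\fkm)$ with residue field $k$. A \emph{$\Gm$-action} on $R$ is given by a presentation $R=k[[x_1,\dots,x_m]]/I$, where the $x_i$ have integer weights and $I$ is generated by homogeneous power series.

\begin{definition}
A non-trivial $\Gm$-action is \emph{volume preserving} if the canonical module $\omega_R$ is generated by an invariant $3$-form. The images in $\Spec R^{\Gm}$ of the irreducible curves of fixed points are called the \emph{discriminant branches}.
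\end{definition}

\begin{theorem}[{see Theorem~\ref{main}}]\label{main_intro}
Let $R$ be a singularity with a volume preserving $\Gm$-action. The following conditions are equivalent.
\begin{enumerate}[\rm (1)]
\item $R$ has an NCCR.
\item $\Spec R$ has a projective crepant resolution.
\item $R^{\Gm}$ is a Kleinian singularity, and every discriminant branch has a smooth strict transform on its minimal resolution.
\end{enumerate}
\end{theorem}

The singularity need not be isolated or positively graded, and its crepant resolutions may contain any number of compact divisors. We will see that $R^{\Gm}$ is Kleinian exactly when $R$ is canonical. Hence a canonical $R$ always has an NCCR if the closed point is the only fixed point.

A connected reductive group of dimension at least two contains a copy of $\Gm$ in the kernel of any character. Applying this to $\omega_R/\fkm\omega_R$, we obtain the following.

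\begin{corollary}
Suppose that a connected reductive group of dimension at least two, for example $\Gm^2$, acts faithfully on a singularity $R$. Then $R$ has an NCCR if and only if $\Spec R$ has a projective crepant resolution.
\end{corollary}

Thus Question~\ref{que} has a positive answer for torus actions of complexity one. By \eqref{dao}, neither the bound two nor the condition on the volume form can be removed.

One ingredient of the proof does not involve a group action. It says that the existence of an NCCR can be transported in both directions along a contraction of curves.

\begin{theorem}[{see Theorem~\ref{local_global} for a more general version}]
Let $R$ be a canonical singularity, and let $Y\to\Spec R$ be a crepant model with fibers of dimension at most one. Suppose that only finitely many closed points of $Y$ are singular. Then $R$ has an NCCR if and only if $\widehat{\cO}_{Y,y}$ has an NCCR for every closed point $y$.
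\end{theorem}

We prove this in Section~\ref{sec_basic}. In Section~\ref{sec_cone} we describe $R$ by two divisors on a surface, and construct NCCRs for cones over partial resolutions of Kleinian singularities. In Section~\ref{sec_main} we cut $R$ into such cones and pieces attached to the discriminant branches. We then treat the latter pieces by comparing two crepant models of an auxiliary singularity. Section~\ref{sec_ex} contains examples.

Several ideas come from earlier work. Section~\ref{sec_basic} combines the tilting bundles of \cite{VdB1} with the local nature of singularity categories, as in \cite{Orl,IW2}. The description of graded rings by divisors is a case of the approach of \cite{AH}. Theorem~\ref{cone} is modeled on the cluster tilting objects attached to reduced words in \cite{BIRS}. Words in affine Weyl groups of type $A$ describe dimer models in \cite{FM}, and our periodic sequences correspond to straight elements in the sense of \cite{He}. Mutations and fans of tilting bundles in relative dimension one are studied in general in \cite{Tom}.

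\subsection*{Notations and Conventions}
The field $k$ is algebraically closed of characteristic zero. We count $k[[x,y]]$ among the Kleinian singularities. A \emph{crepant model} of $R$ is a projective birational crepant morphism $Y\to\Spec R$ with $Y$ normal and Gorenstein. We write $(-)^*$ for the dual and $\Dsg$ for the singularity category. Twists of sheaves by Weil divisors are taken in the reflexive sense.

\section{\bf NCCRs and contractions of curves}\label{sec_basic}

Let $R$ be a singularity. A reflexive module $M$ is \emph{modifying} if $\End_R(M)$ is MCM. We use the following result of Iyama and Wemyss.

\begin{theorem}[{\cite[Sections~4 and 5]{IW1}}]\label{completion}
If $R$ has an NCCR, then every modifying $R$-module is a direct summand of a module giving an NCCR.
\end{theorem}

Let $M\ne0$ be modifying and $\Lambda=\End_R(M)$. The functor $\Hom_R(M,-)$ is an equivalence from reflexive $R$-modules to $\Lambda$-modules that are reflexive over $R$. The ring $\Lambda$ has injective dimension three, and $\Dsg(\Lambda)$ is the stable category of $\CM\,\Lambda$ (see \cite{IW1,Buc}). It is idempotent complete because $R$ is complete.

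We say that $T\in\Dsg(\Lambda)$ is a \emph{CT object} if
\[
\add\, T=\{X\in\Dsg(\Lambda)\mid H^0_\fkm(\Hom(T,X[1]))=0\}.
\]

\begin{lemma}\label{criterion}
The ring $R$ has an NCCR if and only if $\Dsg(\Lambda)$ has a CT object.
\end{lemma}

\begin{proof}
Let $X,X'\in\CM\,\Lambda$, and take $0\to X_1\to P\to X\to0$ with $P$ projective. The module $\Hom_\Lambda(P,X')$ is MCM, and $\Hom_\Lambda(X_1,X')$ has depth at least two. Hence
\[
H^2_\fkm(\Hom_\Lambda(X,X'))\cong H^0_\fkm(\Ext^1_\Lambda(X,X')).
\]
Write an MCM $\Lambda$-module as $T=\Hom_R(M,M_1)$, and put $M'=M\oplus M_1$. The formula shows that $T$ is a CT object if and only if
\begin{equation}\label{ct}
\add\, M'=\{X\text{ reflexive}\mid \Hom_R(M',X)\text{ is MCM}\}.
\end{equation}
Condition \eqref{ct} says that the MCM modules over $\End_R(M')$ are exactly the projective ones, that is, $M'$ gives an NCCR. Now apply Theorem~\ref{completion}.
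\end{proof}

\begin{theorem}\label{local_global}
Let $f\colon Y\to\Spec R$ be a crepant model with fibers of dimension at most one. Suppose that there is a reflexive sheaf $\cN\ne0$ on $Y$ such that $\cA=\sEnd(\cN)$ satisfies the following.
\begin{enumerate}[\rm (a)]
\item $\cA$ is an MCM sheaf and $H^1(Y,\cA)=0$.
\item $\cA_y$ has finite global dimension for all but finitely many closed points $y$.
\end{enumerate}
Then $R$ has an NCCR if and only if $\widehat{\cO}_{Y,y}$ has an NCCR for every closed point $y\in Y$.
\end{theorem}

\begin{proof}
First, we construct a tilting object. Let $\cL$ be an ample and globally generated line bundle. Generators of $H^1(Y,\cA\otimes\cL^{-1})$ define an extension of $\cA$-modules
\[
0\to\cA^{\oplus r}\to\cP_1\to\cA\otimes\cL\to0
\]
with $\Ext^1_\cA(\cP_1,\cA)=0$. Since $H^2(Y,-)=0$ and $\cL$ is globally generated, we have $H^1(Y,\cA\otimes\cL)=0$. It follows that $\cP=\cA\oplus\cP_1$ has no higher self-extensions. It is a generator, because $\cO_Y\oplus\cL$ generates the derived category of $Y$ \cite[Lemma~3.2.2]{VdB1}. Thus, with $\Lambda=\End_\cA(\cP)$, we have
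\[
\Db(\mathsf{mod}\,\Lambda)\simeq\Db(\mathsf{coh}\,\cA).
\]
Modules correspond to complexes with cohomology in degrees $-1$ and $0$, since the hypercohomology spectral sequence has only two columns.

We have $\sEnd_\cA(\cP)=\sEnd(\cM)$ for a reflexive sheaf $\cM$. This sheaf of algebras is MCM and self-dual, so Grothendieck duality gives $\mathbf{R}\!\Hom_R(\Lambda,R)\cong\Lambda$. Therefore $\Lambda$ is MCM, and $\Lambda=\End_R((f_*\cM)^{**})$ because the two agree in codimension one.

Let $\Sigma$ be the finite set of closed points excluded in (b). By Lemma~\ref{criterion}, it suffices to show that the $R$-linear functor
\[
F\colon\Dsg(\Lambda)\longrightarrow\prod_{y\in\Sigma}\Dsg(\widehat{\cA}_y)
\]
is an equivalence. Indeed, the morphism spaces are then finite $R$-modules, so that $H^0_\fkm$ agrees with local cohomology at $y$.

Next, we show that $F$ is fully faithful. Let $\cX,\cX'$ be the complexes corresponding to two $\Lambda$-modules. At a closed point outside $\Sigma$, the order $\cA_y$ has global dimension three. Hence for $j\ge5$ the support of $\sExt^j_\cA(\cX,\cX')$ has finitely many closed points, and so it is finite over $\Spec R$. As $R$ is complete, we obtain
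\[
\Ext^6_\cA(\cX,\cX')\cong\bigoplus_{y\in\Sigma}\Ext^6_{\widehat\cA_y}(\widehat\cX_y,\widehat\cX'_y).
\]
Since $\Lambda$ and $\widehat\cA_y$ have injective dimension three, both sides are morphism spaces in the singularity categories \cite{Buc}. Every object of $\Dsg(\Lambda)$ is isomorphic both to a module and to the sixth shift of a module. Thus $F$ is fully faithful.

Finally, let $X\in\Dsg(\widehat\cA_y)$, and let $J\subset\widehat\cO_{Y,y}$ be the annihilator of $\End(X)$. By (b), $\cA$ has finite global dimension at the generic point of each curve in the closed fiber. The same holds for $\widehat\cA_y$, since $\cO_{Y,y}\to\widehat\cO_{Y,y}$ is a regular homomorphism. Hence $V(J)$ meets the closed fiber only in $y$, and $\widehat\cO_{Y,y}/J$ is finite over $R$.

Consider the Koszul complex on $X$ for generators of $J$. Its cohomology modules are killed by $J$, so they come from coherent $\cA$-modules. Thus this complex lies in the essential image of $F$. It has $X$ as a direct summand in $\Dsg(\widehat\cA_y)$. Since $\Dsg(\Lambda)$ is idempotent complete, $F$ is dense.
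\end{proof}

\section{\bf NCCRs arising from Kleinian singularities}\label{sec_cone}

\subsection{Preliminaries on volume preserving actions}

Let $R$ have a volume preserving $\Gm$-action, which we may assume to be faithful. The sum $\Rg=\bigoplus_{d\in\ZZ}R_d$ of the weight spaces is a Gorenstein normal domain with completion $R$. It is finitely generated over the complete local normal domain $A=R_0$. Inverting all non-zero homogeneous elements gives $K[s^{\pm1}]$, where $K$ is a field and $\deg s=1$. The invariant volume form can be written as $\Omega=\Omega_0\wedge ds/s$ with a $2$-form $\Omega_0$ over $K$.

Let $\nu$ be a $\Gm$-invariant divisorial valuation of $K(s)$ with value group $\ZZ$. If $\nu$ is trivial on $K$, then $\nu(\Omega)=-1$. Otherwise $\nu|_K=e\nu_0$, where $e\ge1$ and $\nu_0$ is a divisorial valuation of $K$. In this case $\nu$ is monomial in $s$ and a uniformizer of $\nu_0$, and writing $\Omega$ in logarithmic coordinates gives
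\begin{equation}\label{discrepancy}
\nu(\Omega)+1=e\,(\nu_0(\Omega_0)+1).
\end{equation}

\begin{lemma}\label{kleinian}
$R$ is canonical if and only if $A$ is a Kleinian singularity. In this case $K$ is the fraction field of $A$, and $\Omega_0$ generates $\omega_A$.
\end{lemma}

\begin{proof}
Suppose that all non-zero weights have the same sign. The grading then defines a valuation which is trivial on $K$ and has center $\Spec A\subset\Spec\Rg$. Since $\Omega$ has a pole along it, $R$ is not canonical. Moreover the center is not a divisor, so $\dim A\neq2$.

We may therefore assume that both signs occur. Then $K$ is the fraction field of $A$, and $\dim A=2$. Since $A=\Rg\cap K$, each prime divisor of $\Spec A$ is the restriction of an invariant prime divisor of $\Spec\Rg$. By \eqref{discrepancy}, $\Omega_0$ generates $\omega_A$.

Every divisorial $\nu_0$ centered on $\Spec A$ arises from some $\nu$ centered on $\Spec\Rg$. Indeed, generators of positive degree give lower bounds for $\nu(s)/e$, and those of negative degree give upper bounds. These are compatible, because monomials of degree zero lie in $A$. The assertion now follows from \eqref{discrepancy} and the existence of an equivariant resolution.
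\end{proof}

From now on, $A$ is Kleinian and $\pi\colon S\to\Spec A$ is its minimal resolution. A $\QQ$-divisor $\alpha=\sum\alpha_CC$ on $S$ is \emph{admissible} if $\alpha_C\in\ZZ$, except possibly for exceptional curves $C$ with $\alpha\cdot C=0$. Contracting those curves gives a partial resolution $B_\alpha$. Then $\alpha$ is the pullback of a Weil divisor on $B_\alpha$, which we also denote by $\alpha$. We put $\alpha^\flat=\pi^*\pi_*\alpha$. If $\alpha$ is nef, then it is ample on $B_\alpha$, and $\alpha\le\alpha^\flat$.

For admissible divisors $\alpha\le\beta$ such that $\alpha$ and $-\beta$ are nef, we define
\[
R(\alpha,\beta)=\bigoplus_{d<0}H^0(S,\lfloor d\beta\rfloor)s^d\ \oplus\ \bigoplus_{d\ge0}H^0(S,\lfloor d\alpha\rfloor)s^d .
\]
This is a finitely generated $A$-algebra. For a prime divisor $C\subset S$ and $n\in\ZZ$, let $(C,n)$ denote the invariant valuation $gs^d\mapsto\ord_Cg+dn$. The ring $R(\alpha,\beta)$ is cut out of $K[s^{\pm1}]$ by the valuations $(C,\alpha_C)$ with $C\subset B_\alpha$ and $(C,\beta_C)$ with $C\subset B_\beta$. Hence it is normal. By \eqref{discrepancy}, the form $\Omega$ generates its canonical module and its singularities are canonical, so it is Gorenstein. If $\alpha\neq\beta$, it has a unique closed fixed point, and $\widehat R(\alpha,\beta)$ denotes the completion there. Replacing $s$ by $s^{-1}$ gives $R(\alpha,\beta)\cong R(-\beta,-\alpha)$.

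\begin{proposition}\label{structure}
If $R$ is canonical, then $\Rg=R(\alpha,\beta)$ for some $\alpha\ne\beta$. The discriminant branches are the components of $\pi_*(\beta-\alpha)$.
\end{proposition}

\begin{proof}
By \eqref{discrepancy}, every invariant prime divisor of $\Spec\Rg$ has the form $(C,n)$. For each $C$ that occurs, let $a_C$ and $b_C$ be the least and greatest such $n$. All non-exceptional curves occur.

Consider the nef $\RR$-divisors $D$ on $S$ such that $D_C=a_C$ for non-exceptional $C$, and $D_C\le a_C$ for the exceptional curves that occur. They form a non-empty closed set, which is bounded above and stable under coefficientwise maxima. Let $\alpha$ be its greatest element. If $C$ is exceptional and $\alpha\cdot C>0$, then $\alpha+\varepsilon C$ is nef for small $\varepsilon>0$, so $C$ occurs and $\alpha_C=a_C$. The remaining coefficients are determined by the equations $\alpha\cdot C=0$. Thus $\alpha$ is admissible.

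Let $d>0$ and $0\ne gs^d\in R_d$. After adding an effective non-exceptional divisor, $-\dv(g)/d$ belongs to the above set. Hence $\dv(g)+d\alpha\ge0$. The converse is clear, so $R_d=H^0(S,\lfloor d\alpha\rfloor)s^d$. The divisor $\beta$ is obtained from the $b_C$ in the same way, and $\alpha\le\alpha^\flat\le\beta^\flat\le\beta$.

Over the generic point of a curve $C\subset\Spec A$ with uniformizer $z$, the ring $\Rg$ is given by $uv=z^{b_C-a_C}$, where $u,v$ have degrees $1,-1$. This proves the last assertion.
\end{proof}

\subsection{Periodic sequences of tilting bundles}

For the rest of this section, $\alpha$ is admissible, nef and not numerically trivial. In particular, $A$ is singular. Let $B=B_\alpha$, let $E\subset B$ be the exceptional locus, and let $U=B\setminus E$ be the punctured spectrum of $A$.

Since $\omega_B$ is trivial, formal duality identifies $H^i_E(B,\cH)$ with the Matlis dual of $H^{2-i}(B,\cH^*)$ for any reflexive sheaf $\cH$. The local cohomology sequence then shows that
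\begin{equation}\label{duality}
H^1(B,\cH^*)=0\ \Longrightarrow\ H^0(B,\cH)=H^0(U,\cH)\ \text{ and }\ H^1(B,\cH)\hookrightarrow H^1(U,\cH).
\end{equation}

Let $N=\bigoplus_iN_i$ be the sum of the indecomposable MCM $A$-modules, and let $\Pi=\End_A(N)$. By \cite{Aus}, there are complexes
\begin{equation}\label{mesh}
N_i\longrightarrow\bigoplus_{j\neq i}N_j^{\oplus a_{ij}}\longrightarrow N_i
\end{equation}
consisting of a source map and a sink map in $\CM\,A$. They induce projective resolutions of the simple $\Pi$-modules, and they are short exact on $U$. Here $(2\delta_{ij}-a_{ij})$ is a Cartan matrix of affine ADE type.

Let $\cB$ be the smooth Deligne--Mumford stack with coarse space $B$ which agrees with $B$ on the smooth locus. Reflexive sheaves on $B$ are the same as vector bundles on $\cB$, and have the same cohomology. We say that a tilting bundle $\cT=\bigoplus_i\cT_i$ on $\cB$ is \emph{tautological} if $\cT_i|_U\cong N_i|_U$ for all $i$. In this case $\End(\cT)=\Pi$ by \eqref{duality}.

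Such a bundle exists. The McKay bundle $\mathcal V$ on $S$ is tilting \cite{KV}. It is also tilting relative to $p\colon S\to B$, and locally over $B$ it is a sum of McKay bundles \cite{AV}. The local McKay equivalences therefore identify $\Db(S)$ with $\Db(\cB)$, sending $\mathcal V$ to $p_*\mathcal V$.

\begin{proposition}\label{periodic}
There are tautological bundles $\cT^t$ $(t\in\ZZ)$ and an integer $\ell>0$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $\cT^{t+\ell}\cong\cT^t(\alpha)$.
\item $\cT^{t+1}$ differs from $\cT^t$ in one summand $i$, and there is an exact sequence on $\cB$
\[
0\to\cT^t_i\to\bigoplus_{j\ne i}(\cT^t_j)^{\oplus a_{ij}}\to\cT^{t+1}_i\to0
\]
which restricts to \eqref{mesh} on $U$.
\item $\Ext^1_\cB(\cT^t,\cT^{t'})=0$ whenever $t\le t'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: mutations.}
Let $\cT$ be tautological. The $i$-th simple $\Pi$-module corresponds to the complex
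\[
G_i=\Bigl[\cT_i\xrightarrow{\ a\ }\bigoplus_j\cT_j^{\oplus a_{ij}}\xrightarrow{\ b\ }\cT_i\Bigr]
\]
in degrees $-2,-1,0$. Let $\mathsf P$ be the set of simple sheaves supported at closed points of $\cB$. They correspond to $\Pi$-modules, and every non-zero morphism between them is an isomorphism.

Suppose that $G_i\notin\mathsf P$. Then there cannot be non-zero maps $P\to G_i$ and $G_i\to P'$ with $P,P'\in\mathsf P$, since their composite would be non-zero and not an isomorphism. This leaves two cases.
\begin{itemize}
\item If $\Hom(P,G_i)=0$ for all $P\in\mathsf P$, then $\Hom(G_i,P[2])=0$ by Serre duality. So $a$ is the inclusion of a subbundle, and we put $\cT_i'=\operatorname{coker}a$. Here $G_i$ is a sheaf with $1$-dimensional support.
\item If $\Hom(G_i,P)=0$ for all $P\in\mathsf P$, then $b$ is surjective, and we put $\cT'_i=\ker b$. Here $G_i[-1]$ is a sheaf with $1$-dimensional support.
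\end{itemize}
Replacing $\cT_i$ by $\cT_i'$ is a left silting mutation in the first case, and a right silting mutation in the second \cite{AI}. The result is a silting vector bundle, so it is again tautological.

\smallskip
\emph{Step 2: alcoves.}
Let $\mathfrak h\subset K_0(\cB)_\RR$ be the affine hyperplane of classes of rank one. The classes $[\cT_i]/\rank\cT_i$ are the vertices of the simplex
\[
\Delta(\cT)=\{x\in\mathfrak h\mid\chi(x,G_i)\ge0\text{ for all }i\}.
\]
A mutation replaces $[\cT_i]$ by $\sum_ja_{ij}[\cT_j]-[\cT_i]$. This is the standard action of a simple reflection of the affine Weyl group on weights of level one. Hence $\Delta(\cT)$ is an alcove of a locally finite hyperplane arrangement in $\mathfrak h$, and a mutation passes to the adjacent alcove.

The open convex set
\[
\Theta=\{x\in\mathfrak h\mid\chi(x,P)>0\text{ for all }P\in\mathsf P\}
\]
contains the interior of $\Delta(\cT)$. If the $i$-th facet of $\Delta(\cT)$ meets $\Theta$, then $G_i\notin\mathsf P$, and we can mutate at $i$. Following general segments in $\Theta$, we see that every alcove meeting $\Theta$ comes from a tautological bundle.

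\smallskip
\emph{Step 3: an axis for the twist by $\alpha$.}
Choose $n>0$ such that $n\alpha$ is Cartier and globally generated on $B$, and put $v=([\cO(n\alpha)]-[\cO])/n$. A general member of $|n\alpha|$ meets $E$ in finitely many smooth points of $B$. Pairing with sheaves supported on $E$, we find that
\[
x\otimes\cO(n\alpha)=x+nv\quad(x\in\mathfrak h),\qquad \chi(v,P)=0\quad(P\in\mathsf P),
\]
and that $\chi(v,G)<0$ for any sheaf $G$ with $1$-dimensional support in $E$. The first formula for $x=[\cO(\alpha)]$ gives $v\otimes\cO(\alpha)=v$.

It follows that the affine map $x\mapsto x\otimes\cO(\alpha)-v$ preserves $\Theta$ and has finite order. Let $x\in\Theta$ be a fixed point. The whole line $x+\RR v$ is fixed and lies in $\Theta$. No wall meeting $\Theta$ is parallel to $v$, because $\chi(v,G_i)\neq0$ in both cases of Step~1. So we may assume that $x$ lies in the interior of an alcove $\Delta(\cT^0)$. Then $x+v$ lies in the interior of $\Delta(\cT^0(\alpha))$.

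Take a general point $x'$ near $x$, and follow the segment from $x'$ to $x'+v$. This gives successive mutations $\cT^0,\dots,\cT^\ell$. We leave each alcove through a facet with $\chi(v,G_i)<0$, so all of them are left mutations.

\smallskip
\emph{Step 4: periodicity.}
The simplices $\Delta(\cT^\ell)$ and $\Delta(\cT^0(\alpha))$ have a common rational interior point. Hence there are bundles $\mathcal W,\mathcal W'$ with the same class in $K_0(\cB)$ such that $\add\,\mathcal W=\add\,\cT^\ell$ and $\add\,\mathcal W'=\add\,\cT^0(\alpha)$.

Apply the equivalence given by $\cT^0(-mn\alpha)$ for $m\gg0$. Both bundles become torsion-free $\Pi$-modules, so they have projective dimension at most one. As their classes agree, they have resolutions $P_1\to P_0$ with the same terms. They have no self-extensions. Therefore, modulo any power of the maximal ideal of $A$, both maps have open orbits in $\Hom(P_1,P_0)$ under $\operatorname{Aut}P_1\times\operatorname{Aut}P_0$. The two orbits coincide, and since $A$ is complete we conclude that $\mathcal W\cong\mathcal W'$.

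Thus $\cT^\ell\cong\cT^0(\alpha)$. We have $\ell>0$, since an alcove is not invariant under translation by $nv$. Extend the sequence by the rule (a). Then (b) holds by construction, and (c) holds because left mutations decrease the partial order on silting objects \cite{AI}.
\end{proof}

\subsection{NCCRs of cones}

We call
\[
R_\alpha=R(\alpha,\alpha^\flat)=\bigoplus_{d\in\ZZ}H^0(B,\cO(d\alpha))s^d
\]
a \emph{cone}. Choose $n>0$ such that $n\alpha$ is Cartier and $n\alpha^\flat$ is principal. The effective divisor $Z=n(\alpha^\flat-\alpha)$ on $B$ has support $E$, and it is defined by an element $z\in R_\alpha$ of degree $-n$.

The complement of the fixed point in $\Spec R_\alpha$ is covered by
\[
V_+=\Spec_B\bigoplus_{d\in\ZZ}\cO(d\alpha)\qquad\text{and}\qquad V_-=\{z\neq0\}.
\]
The set $V_+$ has complement of codimension two, $V_-$ is affine, and $V_+\cap V_-$ is the part of $V_+$ over $U$. Moreover, $V_+\to B$ is a $\Gm$-torsor in codimension one. Hence
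\[
\cH\longmapsto\Gamma_*(\cH)=\bigoplus_{d\in\ZZ}H^0(B,\cH(d\alpha))s^d
\]
is an equivalence from reflexive sheaves on $B$ to graded reflexive $R_\alpha$-modules, compatible with $\sHom$.

The module $\Gamma_*(\cH)$ has the same sections over $V_-$ and $V_+\cap V_-$. So the Mayer--Vietoris sequence gives
\begin{equation}\label{depth}
H^2_\fkm(\Gamma_*(\cH))_d=\ker\bigl(H^1(B,\cH(d\alpha))\to H^1(U,\cH(d\alpha))\bigr).
\end{equation}

\begin{theorem}\label{cone}
The completion of $M=\bigoplus_{t=0}^{\ell-1}\Gamma_*(\cT^t)$ gives an NCCR of $\widehat R_\alpha$.
\end{theorem}

\begin{proof}
Let $\cH=\sHom(\cT^t,\cT^{t'})$ with $t,t'\in\ZZ$. By Proposition~\ref{periodic}(c), either $H^1(B,\cH)$ or $H^1(B,\cH^*)$ vanishes. Hence $\Lambda=\End_{R_\alpha}(M)$ is MCM by \eqref{duality}, \eqref{depth} and Proposition~\ref{periodic}(a).

The simple modules over $\widehat\Lambda$ can be graded, and their third graded syzygies are MCM. So it remains to show that every graded MCM $\Lambda$-module is projective. Such a module is $\Hom_{R_\alpha}(M,\Gamma_*(\cX))$ for a vector bundle $\cX$ on $\cB$. By \eqref{depth},
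\begin{equation}\label{injective}
\Ext^1_\cB(\cT^t,\cX)\longrightarrow\Ext^1_U(N,\cX)\quad\text{is injective for all }t\in\ZZ.
\end{equation}
By induction on the rank, it suffices to find a direct summand $\cT^t_i$ of $\cX$ when $\cX\neq0$.

Choose $i$ such that $N_i$ is a direct summand of $\cX|_U$. Call $t$ \emph{good} if some map $\cT^t_i\to\cX$ is a split monomorphism on $U$. Since $\cT_i^{mn\ell}\cong\cT^0_i(-mZ)$, the integer $mn\ell$ is good for $m\gg0$. For $m\ll0$ it is not good, because Chevalley's lemma shows that $\Hom(\cT^0_i(-mZ),\cX)$ lies in $\fkm_A\Hom_U(N_i,\cX)$. Thus there is a $t$ such that $t+1$ is good and $t$ is not. The mutation from $\cT^t$ to $\cT^{t+1}$ must then take place at $i$.

Let $\varphi\colon\cT^{t+1}_i\to\cX$ be a split monomorphism on $U$, and let $\xi\in\Ext^1_U(N_i,N_i)$ be the class of \eqref{mesh}. We claim that $\varphi_*\xi$ does not extend to an element $\eta\in\Ext^1_\cB(\cT^{t+1}_i,\cX)$.

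Suppose that it does. Pull $\eta$ back to the middle term of the sequence in Proposition~\ref{periodic}(b). The result vanishes on $U$, and hence vanishes by \eqref{injective}. Therefore $\eta$ is the pushout of that sequence along some $\varphi'\colon\cT^t_i\to\cX$. On $U$ we have $(\varphi-\varphi')_*\xi=0$, so $\varphi-\varphi'$ factors through the source map of $N_i$. Then $\varphi'$ is also a split monomorphism on $U$, and $t$ is good. This contradiction proves the claim.

By the claim, $\varphi_*\xi$ has non-zero image in $H^2_E(B,\sHom(\cT_i^{t+1},\cX))$. By formal duality, there is a map $\psi\colon\cX\to\cT^{t+1}_i$ with $(\psi\circ\varphi)_*\xi\neq0$. Every non-unit of $\End(\cT_i^{t+1})=\End_A(N_i)$ factors through the source map, and so kills $\xi$. Hence $\psi\circ\varphi$ is invertible, and $\cT^{t+1}_i$ is a direct summand of $\cX$.
\end{proof}

\section{\bf NCCRs arising from volume preserving actions}\label{sec_main}

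We can now prove the main result. The proof uses two crepant models, which are constructed in Lemmas~\ref{chain} and \ref{exchange} below.

\begin{theorem}\label{main}
Let $R$ be a singularity with a volume preserving $\Gm$-action. The following conditions are equivalent.
\begin{enumerate}[\rm (1)]
\item $R$ has an NCCR.
\item $\Spec R$ has a projective crepant resolution.
\item $A=R^{\Gm}$ is Kleinian, and the strict transform $\widetilde C\subset S$ of every discriminant branch $C$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Van den Bergh's theorem \cite[Theorem~6.3.1]{VdB2}. Under either (2) or (3), Lemma~\ref{kleinian} and Proposition~\ref{structure} give $R=\widehat R(\alpha,\beta)$.

Let $C\subset\Spec A$ be a prime divisor. As $A$ is complete, $\widetilde C$ is the spectrum of a complete local domain. It is therefore defined by an irreducible power series $g_C\in k[[x,y]]$ at its closed point. We put
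\[
R_C=k[[x,y,u,v]]/(uv-g_C).
\]

First, we show $(3)\Rightarrow(1)$ in the following more precise form.
\begin{equation}\label{reduction}
\text{$R$ has an NCCR}\iff\text{$R_C$ has an NCCR for every discriminant branch $C$.}
\end{equation}
This suffices, because $R_C$ is regular when $\widetilde C$ is smooth.

Apply Theorem~\ref{local_global} to the model of Lemma~\ref{chain}. Cones have NCCRs by Theorem~\ref{cone}. Hence $R$ has an NCCR if and only if each of the pieces
\[
R'=\widehat R(\gamma,\gamma+\pi^*C)
\]
has one, where $\gamma$ is numerically trivial and $C$ is a discriminant branch. If $A$ is regular, then $R'=R_C$.

If $A$ is singular, choose an ample integral divisor $\lambda$ on $S$ with $\pi_*\lambda=\pi_*\gamma$, and put
\[
R^\sharp=\widehat R(\lambda,\gamma+\pi^*C).
\]
The model of $R^\sharp$ given by Lemma~\ref{chain} has two fixed points, namely a cone and $R'$. The model given by Lemma~\ref{exchange} is regular at all closed points, except for a cone and $R_C$. We apply Theorem~\ref{local_global} to both, taking $\cN=\cO$ for the second. We conclude that $R'$ has an NCCR if and only if $R^\sharp$ does, and that $R^\sharp$ has one if and only if $R_C$ does. This proves \eqref{reduction}.

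\medskip

Next, we show $(2)\Rightarrow(3)$. We use the minimal model program over a complete local base (see \cite{LM}). A canonical singularity has $\QQ$-factorial terminal crepant models. Any two are connected by flops, so their singular points have the same completed local rings \cite{Kol}. Call the singularity \emph{weakly resolvable} if all these local rings have small resolutions. Condition (2) implies this property, and hence so does the existence of an NCCR.

We claim that, for any crepant model $Y$, the singularity is weakly resolvable if and only if every $\widehat\cO_{Y,y}$ is. Choose a $\QQ$-factorial terminal model $X$ dominating $Y$.

Suppose first that the singularity is terminal. The fibers of $X$ then have dimension at most one. A divisor class of a completed local ring of $X$ is represented by a divisor which is finite over the base, and hence is global. Thus these local rings are $\QQ$-factorial. Both sides of the claim then say that $X$ is smooth. In particular, a terminal singularity is weakly resolvable if and only if it has a small resolution.

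In general, a small $\QQ$-factorialization of $X\times_Y\Spec\widehat\cO_{Y,y}$ is a $\QQ$-factorial terminal model of $\widehat\cO_{Y,y}$. The claim follows by applying the terminal case to the closed points of $X$.

We can now repeat the proof of \eqref{reduction}, with the claim in place of Theorem~\ref{local_global}. It shows that if $R$ is weakly resolvable, then so is $R_C$ for every discriminant branch $C$. Since $g_C$ is irreducible, $R_C$ is terminal and factorial. So it is weakly resolvable only if it is regular, that is, only if $\widetilde C$ is smooth.
\end{proof}

It remains to construct the two models. Given $R(\alpha,\beta)$ with $\alpha\ne\beta$, we form a sequence
\[
\alpha=\gamma_0<\gamma_1<\dots<\gamma_r=\beta
\]
as follows. We pass from $\alpha$ to $\alpha^\flat$, then to $\beta^\flat$ by adding the divisors $\pi^*C$ one at a time, and finally to $\beta$. Here $C$ runs over the components of $\pi_*(\beta-\alpha)$ with multiplicities, and we omit the first or last step if it is trivial. Each $R(\gamma_{j-1},\gamma_j)$ is then isomorphic to a cone, or has the form $R(\gamma,\gamma+\pi^*C)$ with $\gamma$ numerically trivial.

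\begin{lemma}\label{chain}
There are a crepant model $Y$ of $\widehat R(\alpha,\beta)$ and a sheaf $\cN$ satisfying the hypotheses of Theorem~\ref{local_global}, together with closed points $y_1,\dots,y_r$, such that
\[
\widehat\cO_{Y,y_j}\cong\widehat R(\gamma_{j-1},\gamma_j).
\]
At every other closed point, $\cN$ gives an NCCR.
\end{lemma}

\begin{proof}
We work over $\Rg=R(\alpha,\beta)$ and pass to the completion at the end.

Let $n$ be the order of the class group of $A$. For each numerically trivial $\gamma_j$, write $n\gamma_j=-\dv(g_j)$ and put $h_j=g_js^n$. Then $h_{j-1}/h_j\in\fkm_A$ whenever both are defined. Let $Y$ be the normalized graph of
\[
(h_1,\dots,h_{r-1})\colon\Spec\Rg\dashrightarrow(\PP^1)^{r-1}.
\]
The graph is covered by the spectra of $\Rg[h_{j-1},h_j^{-1}]$ for $1\le j\le r$, where $h_0$ and $h_r^{-1}$ are omitted. Since $h_{j-1}h_j^{-1}\in A$, the fibers have dimension at most one.

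The $n$-th power of any homogeneous element of $R(\gamma_{j-1},\gamma_j)$ lies in $\Rg[h_{j-1},h_j^{-1}]$. Hence $Y$ is covered by the charts $Y_j=\Spec R(\gamma_{j-1},\gamma_j)$, and
\[
(Y_1\cup\dots\cup Y_j)\cap Y_{j+1}=\{h_j\ne0,\infty\}=\Spec R(\gamma_j,\gamma_j).
\]
The form $\Omega$ generates $\omega_Y$, so $Y$ is crepant. A closed point of the central fiber is either the fixed point $y_j$ of a chart, or lies in one of these intersections.

We now define $\cN$. If $\gamma_j$ is numerically trivial, let $\mathcal F_j=N$ on $B_{\gamma_j}=\Spec A$. Otherwise $j=0$ or $j=r$, and we let $\mathcal F_j$ be the bundle $\cT^0$ of Proposition~\ref{periodic} for $\alpha$ or $-\beta$, respectively. We identify all of them with $N$ over the punctured spectrum of $A$. The reflexive modules
\[
\bigoplus_{d\in\ZZ}\bigl(H^0(\mathcal F_{j-1}(d\gamma_{j-1}))\cap H^0(\mathcal F_j(d\gamma_j))\bigr)s^d
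\]
on the charts $Y_j$ restrict to $\bigoplus_dN(d\gamma_j)s^d$ on $Y_j\cap Y_{j+1}$ from either side. So they glue to a reflexive sheaf $\cN$. Computing at the invariant prime divisors, we see that $\cA=\sEnd(\cN)$ is given by the same formula with $\sEnd(\mathcal F_j)$ in place of $\mathcal F_j$.

On $Y_j\cap Y_{j+1}$ we have $\cA=\bigoplus_d\Pi(d\gamma_j)s^d$. Since $N(\gamma_j)\cong N$, this is a skew Laurent polynomial ring over $\Pi$, and it has finite global dimension. Moreover,
\begin{equation}\label{halves}
\cA(Y_j)_d=\Pi(d\gamma_{j-1})\quad(d\ge0),\qquad \cA(Y_j)_d=\Pi(d\gamma_j)\quad(d\le0),
\end{equation}
where each formula holds whenever the divisor in it is numerically trivial. This is clear if both $\gamma_{j-1}$ and $\gamma_j$ are numerically trivial. For a cone it follows from \eqref{duality} and Proposition~\ref{periodic}.

By the Mayer--Vietoris sequence, $H^1(Y,\cA)_d$ is the cokernel of
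\[
\bigoplus_{j=1}^r\cA(Y_j)_d\longrightarrow\bigoplus_{j=1}^{r-1}\Pi(d\gamma_j).
\]
Omit the first summand of the source if $d\ge0$, and the last if $d<0$. By \eqref{halves}, the remaining map is triangular with isomorphisms on the diagonal. Hence $H^1(Y,\cA)=0$.

Finally, $\cA$ is MCM on the cones by Theorem~\ref{cone}. On any other chart, each $\cA(Y_j)_d$ is an MCM $A$-module, so a system of parameters of $A$ is a regular sequence on $\cA(Y_j)$. By \eqref{halves}, on the quotient by this sequence $h_{j-1}$ acts injectively in degrees $d\ge0$, and $h_j^{-1}$ acts injectively in degrees $d\le0$. Thus the quotient has zero socle, and $\cA(Y_j)$ has depth three.
\end{proof}

\begin{lemma}\label{exchange}
Suppose that $A$ is singular. Let $\lambda$ be an ample integral divisor on $S$, let $C\subset\Spec A$ be a prime divisor, and let $\mu=\lambda+\widetilde C$. Then $\widehat R(\lambda,\mu^\flat)$ has a crepant model with fibers of dimension at most one, which has two closed points with completed local rings $\widehat R_\mu$ and $R_C$, and is regular at all other closed points.
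\end{lemma}

\begin{proof}
Put $\Rg=R(\lambda,\mu^\flat)$. The ample line bundles $\cO(\lambda)$ and $\cO(\mu)$ are globally generated, because $A$ has a rational singularity. Choose $w\in H^0(S,\mu)s$ which does not vanish at the closed point of $\widetilde C$. Let $Y$ be the normalized graph of $w\colon\Spec\Rg\dashrightarrow\PP^1$. Its fibers have dimension at most one.

The sections $w$ and $H^0(S,\lambda)s$ of $\cO(\mu)$ have no common zero, so they define a finite morphism from $S$ to a projective space over $A$. Hence the cone $R_\mu=R(\mu,\mu^\flat)$ is finite over $\Rg[w]$, and its spectrum is the first chart of $Y$.

For the same reason, $S_0=\{w\neq0\}\subset S$ is affine, and $\cO(S_0)$ is finite over $A[H^0(S,\lambda)s/w]$. The second chart is therefore the spectrum of
\[
\cO(S_0)\bigl[w^{-1},H^0(S,\lambda)s\bigr]=\bigoplus_{d<0}H^0(S_0,d\mu)s^d\ \oplus\ \bigoplus_{d\ge0}H^0(S_0,d\lambda)s^d .
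\]
Locally over $S_0$, this is the hypersurface $uv=g$, where $g$ is an equation of $\widetilde C$. It is regular away from one point, at which the completed local ring is $R_C$.

The form $\Omega$ generates the canonical sheaf on both charts, so $Y$ is crepant. The only point of the central fiber outside the second chart is the fixed point of the cone.
\end{proof}

\section{\bf Examples}\label{sec_ex}

We close with some applications of condition (3).

\begin{example}
Let $R$ be toric, and choose any copy of $\Gm$ in the torus that preserves the volume form. Then $A$ is toric, and the discriminant branches are torus invariant curves. Their strict transforms are smooth, so $R$ has an NCCR. This recovers the existence theorem of \cite{Bro,IU} without dimer models, although the summands that we obtain need not have rank one.

For $R=k[[x,y,u,v]]/(uv-f(x,y))$ with weights $(0,0,1,-1)$, we have $A=k[[x,y]]$. We recover that $R$ has an NCCR if and only if every prime factor of $f$ defines a smooth curve \cite{BIKR,DH,IW3}.
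\end{example}

\begin{example}
Let $a,b$ be coprime positive integers with $a+b=nq$, and let
\[
R=\bigl(k[[x,y,u,v]]/(uv-x^a+y^b)\bigr)^{\ZZ/n\ZZ},
\]
where the cyclic group acts with weights $(1,-1,c,a-c)$ for some $c$. Let $\Gm$ act with weights $(0,0,1,-1)$. Then $A$ has type $A_{n-1}$, and the only discriminant branch is the image of $x^a=y^b$.

If $q=1$, its strict transform meets one exceptional curve transversally. If $q>1$, it is parametrized by $\tau\mapsto(\tau^e,\tau^{q-e})$ in a toric chart of $S$, where $e$ is the remainder of $b$ modulo $q$. Hence $R$ has an NCCR if and only if $b\equiv\pm1\pmod q$. For instance, $uv=x^2-y^3$ has no NCCR, while its quotients with $n=5$ do. For $q=1$, the curve and its group action are the ones underlying the Grassmannian cluster categories of \cite{JKS}.
\end{example}

\begin{example}
Let $R=k[[x,y,z,w]]/(x^2+y^3+z^5w)$ with weights $(12,8,5,-1)$. The equation has weight $24$, which equals the sum of the weights, so the action is volume preserving. The invariants $xw^{12}$, $yw^8$ and $zw^5$ generate a Kleinian singularity of type $E_8$, and there is no fixed curve. Hence $R$ has an NCCR. It is neither toric nor compound Du Val. Since it is factorial, every non-free summand of a module giving an NCCR has rank at least two.
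\end{example}

\end{document}
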